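\documentclass{amsart}

\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\WF}{\mathcal{W}_{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\IPAlg}{\mathrm{IPAlg}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\dirlim}{\varinjlim}
\newcommand{\invlim}{\varprojlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
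\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\title[Finiteness and duality by counting points]
{Finiteness and duality for two-dimensional local rings by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's structure and duality theorems for the ind-pro-algebraic cohomology groups of a two-dimensional local ring of mixed characteristic. We reduce to a countable residue field, where the main finiteness properties follow from countability statements. These are proved by approximating the ring by a countable subring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $A$ be a complete normal noetherian local ring of dimension two and characteristic zero, whose residue field $F$ is perfect of characteristic $p > 0$. For finite $F$, duality and class field theory for $A$ are due to Saito \cite{Sai86, Sai87}. For arbitrary $F$, Suzuki \cite{Suz24} realized the $p$-primary \'etale cohomology of open subschemes of the punctured spectrum as complexes of ind-pro-algebraic groups, and proved a duality for these complexes.

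The main theorem of the sequel \cite{SuzCFT} describes the individual cohomology objects, and so turns the duality of complexes into a duality of groups. Its proof first treats two-dimensional local fields. This uses relatively perfect unipotent group structures on nearby cycles \cite{BS20}, a duality for such groups, and N\'eron models of wound groups. It then reaches $A$ through a resolution of singularities and tubular neighborhoods of curves. Galet \cite{Gal25} has since studied the local field case, with coefficients in finite Galois modules, in a related framework.

In this paper, we prove the same theorem without any of these steps. We start from the same two earlier results as \cite{SuzCFT}: the duality of complexes \cite{Suz24} and the finiteness theorem of \cite{Suz23}. The rest follows from standard approximation theorems, Baire's theorem and the unit filtration on $L^{\times} / L^{\times p}$ for a henselian discrete valuation field $L$. No result of \cite{SuzCFT} is used.

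\subsection{Main results}

Write $\Alg_{u} / F$ for the category of perfections of commutative unipotent algebraic groups over $F$ \cite{Ser60}, and $\IPAlg_{u} / F$ for the ind-category of its pro-category. We call an object of $\IPAlg_{u} / F$ a \emph{group}. A group is \emph{algebraic}, \emph{pro-algebraic} or \emph{ind-algebraic} if it lies in $\Alg_{u} / F$, its pro-category or its ind-category, respectively. It is \emph{finite} if it is finite \'etale. Its identity component and component group are $G^{0}$ and $\pi_{0} G$.

\begin{Def}[{\cite[Definition 3.1.1]{Suz24}}] \label{def:W}
A group $G$ belongs to $\WF$ if $\pi_{0} G$ is finite and there is a subgroup $G' \subset G^{0}$ with the following two properties.
\begin{itemize}
\item $G'$ is the inverse limit of a sequence of connected algebraic groups along surjections with connected kernels.
\item $G^{0} / G'$ is an increasing union of a sequence of connected algebraic groups.
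\end{itemize}
\end{Def}

Let $\ideal{m}$ be the maximal ideal of $A$. Put $X = \Spec A \setminus \{\ideal{m}\}$ and $V = \Spec A[1 / p]$, and let $U \subset X$ be dense open. Put $\Lambda_{n} = \Z / p^{n} \Z$ and $\Lambda = \Lambda_{1}$. For $r \ge 0$, the complex $\Lambda_{n}(r)$ on $U$ is the $p$-adic \'etale Tate twist, or equivalently Bloch's cycle complex mod $p^{n}$. For $r < 0$, it is the usual twist on $U \cap V$ extended by zero. Cohomology with compact support is the cohomology of $X$ with coefficients extended by zero. We write
\[
\bH^{q}(U, \Lambda_{n}(r)), \qquad \bH^{q}_{c}(U, \Lambda_{n}(r))
\]
for the groups constructed in \cite[Theorem 1.3.1]{Suz24}. We shorten these to $\bH^{q}(U, r)$ and $\bH^{q}_{c}(U, r)$ when $n$ is fixed. The following are Theorems 1.2 and 1.4 of \cite{SuzCFT}.

\begin{Thm} \label{thm:structure}
For all $n \ge 1$ and $q, r \in \Z$, the groups $\bH^{q}(U, r)$ and $\bH^{q}_{c}(U, r)$ belong to $\WF$, and they vanish for $q \notin \{0, 1, 2, 3\}$. Moreover, they have the following types, where the entry $\WF$ imposes no further condition.
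\[
\begin{array}{ll|cccc}
& & q = 0 & q = 1 & q = 2 & q = 3 \\ \hline
\bH^{q}(X, r) & r = 0 & \Lambda_{n} & \text{finite} & \text{ind-alg} & \text{ind-alg} \\
& r = 1 & \text{finite} & \text{pro-alg} & \text{alg} & \text{ind-alg} \\
& r = 2 & \text{finite} & \text{pro-alg} & \text{pro-alg} & \Lambda_{n} \\ \hline
\bH^{q}(U, r) & U \subset V & \text{finite} & \text{pro-alg} & \text{pro-alg} & 0 \\
\bH^{q}_{c}(U, r) & U \subset V & 0 & \text{finite} & \text{ind-alg} & \text{ind-alg} \\ \hline
\bH^{q}(U, r) & r \le 0 & \text{finite} & \text{pro-alg} & \WF & \text{ind-alg} \\
& r = 1 & \text{finite} & \text{pro-alg} & \text{pro-alg} & \text{ind-alg} \\
& r \ge 2 & \text{finite} & \text{pro-alg} & \text{pro-alg} & \text{finite} \\ \hline
\bH^{q}_{c}(U, r) & r \le 0 & \text{finite} & \text{finite} & \text{ind-alg} & \text{ind-alg} \\
& r = 1 & \text{finite} & \text{pro-alg} & \text{ind-alg} & \text{ind-alg} \\
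& r \ge 2 & \text{finite} & \text{pro-alg} & \WF & \text{ind-alg}
\end{array}
\]
\end{Thm}

\begin{Thm} \label{thm:duality}
The connected groups $\bH^{q}(U, r)^{0}$ and $\bH^{4 - q}_{c}(U, 2 - r)^{0}$ in $\WF$ are Serre dual to each other. The finite groups $\pi_{0} \bH^{q}(U, r)$ and $\pi_{0} \bH^{3 - q}_{c}(U, 2 - r)$ are Pontryagin dual to each other.
\end{Thm}

The Hasse principles, the Picard--Brauer duality and the case of finite $F$ are treated in \cite{SuzCFT} as applications of these two theorems. We do not revisit those applications.

\subsection{Outline of proof}

By \cite{Suz24}, our complexes are built from objects of $\WF$ by cones and direct summands. This allows cohomology objects far outside $\WF$. Three typical examples over $\overline{\mathbb{F}}_{p}$ are
\[
\Bigl( \prod_{\N} \Ga \Bigr) \Big/ \Bigl( \bigoplus_{\N} \Ga \Bigr),
\qquad
\prod_{\N} \Lambda,
\qquad
\Ga / E,
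\]
where $E$ is an infinite \'etale subgroup. After reducing to countable $F$ in Section \ref{sec:reduction}, we rule out these three kinds of behavior in turn.

In Section \ref{sec:count}, we show that $\bH^{q}_{c}(U, r)$ is ind-algebraic for $r \le 0$, because it has only countably many $\Fbar$-points. The reason is that $A$ is the completion of a countable henselian ring, and completion does not change the cohomology of the punctured spectrum.

In Section \ref{sec:components}, we show that $\bH^{1}(U, r) \in \WF$ for $U \subset V$ and all $n$ and $r$. This is the main step. Popescu's theorem, applied over a countable subring, shows that the relevant component groups are countable. Being profinite, they are finite.

Section \ref{sec:separated} rules out the third example in $\bH^{2}_{c}$. The condition used here is stable under d\'evissage, so a calculation with $n = 1$ is enough. Section \ref{sec:proof} obtains all the remaining groups from duality and a Mayer--Vietoris sequence.

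Several ingredients are borrowed. Recovering a morphism from its values on fields is the method of \cite[Proposition 7.1]{Suz21}. Greenberg transforms are also used in \cite[Section 4]{SuzCFT}, there for smooth groups over discrete valuation rings. The interplay of pro-algebraic and ind-algebraic terms in exact sequences appears in \cite[Sections 2 and 8]{SuzCFT}. Model-theoretic arguments in approximation theory go back to \cite{BDLD79}.

\section{Notation and ind-pro-algebraic groups}
\label{sec:groups}

The letter $\Omega$ always denotes a variable algebraically closed field over $F$. We call $\Omega \mapsto G(\Omega)$ the \emph{functor of points} of a group $G$. It is exact in $G$.

Pro-algebraic groups are stable under kernels, cokernels and extensions. A subgroup of a pro-algebraic group is \emph{open} if the quotient is algebraic. A group is ind-algebraic exactly when every morphism to it from a pro-algebraic group kills an open subgroup. Hence ind-algebraic groups are stable under subgroups, quotients and extensions, and a group that is both pro-algebraic and ind-algebraic is algebraic.

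We recall Serre duality from \cite[Proposition (2.4.1)]{Suz20} and \cite[Proposition 3.1.7]{Suz24}. Let $(\,\cdot\,)^{\vee} = R\mathbf{Hom}(\,\cdot\,, \Q_{p} / \Z_{p})$, computed on the ind-rational pro-\'etale site of $F$. Suppose that $G$ is pro-algebraic, ind-algebraic or in $\WF$. Then $G^{\vee}$ is concentrated in degrees $0$ and $1$. Its $H^{0}$ is the Pontryagin dual $(\pi_{0} G)^{\PD}$. Its $H^{1}$ is a connected group $G^{\ast}$, the Serre dual of $G^{0}$. The operation $G \mapsto G^{\ast}$ exchanges pro-algebraic and ind-algebraic groups and preserves $\WF$.

Consequently, let $C \in D^{b}(\IPAlg_{u} / F)$ have each cohomology object of one of these three kinds, and put $D = C^{\vee}[-3]$. Then there are exact sequences
\begin{equation} \label{eq:dual}
0 \to (H^{4 - q} C)^{\ast} \to H^{q} D \to (\pi_{0} H^{3 - q} C)^{\PD} \to 0,
\end{equation}
whose outer terms are $(H^{q} D)^{0}$ and $\pi_{0} H^{q} D$.

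Call a group \emph{sequential} if it is the direct limit of a sequence $G_{1} \to G_{2} \to \cdots$ of pro-algebraic groups, each having a countable basis of open subgroups. Let $\langle \WF \rangle \subset D^{b}(\IPAlg_{u} / F)$ be the triangulated subcategory closed under direct summands generated by $\WF$.

\begin{Prop} \label{prop:seq}
Sequential groups are stable under kernels, cokernels and extensions. In particular, the cohomology objects of an object of $\langle \WF \rangle$ are sequential.
\end{Prop}

\begin{proof}
The three operations preserve pro-algebraic groups with a countable basis of open subgroups. A morphism of sequential groups is given levelwise after passing to a subsequence. This settles kernels and cokernels.

Let $G$ be an extension of $G'' = \dirlim G''_{i}$ by $G' = \dirlim G'_{j}$. Its pullback to $G''_{i}$ is pushed out from an extension of $G''_{i}$ by some $G'_{j}$, so it is sequential. Thus $G$ is the direct limit of a sequence of sequential groups, and a diagonal sequence shows that it is sequential. The last assertion follows because objects of $\WF$ are sequential.
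\end{proof}

Sequential groups can be studied through their points.

\begin{Prop} \label{prop:points}
Let $G$ be a sequential group.
\begin{enumerate}
\item \label{pt:count}
If $G(\Fbar)$ is countable, then $G$ is ind-algebraic.
\item \label{pt:finite}
If every $G(\Omega)$ is finite, then $G$ is finite. In particular, exactness of a complex of sequential groups can be tested on functors of points.
\item \label{pt:hom}
Let $H$ be pro-algebraic with $\pi_{0} H$ finite, or let $H \in \WF$. Every homomorphism $\chi \colon H(\Omega) \to G(\Omega)$ natural in $\Omega$ comes from a unique morphism $H \to G$.
\item \label{pt:filt}
Suppose that the functor of points of $G$ has a finite filtration whose graded pieces are the functors of points of $H_{1}, \dots, H_{s} \in \WF$. Then $G$ has a filtration with graded pieces $H_{1}, \dots, H_{s}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $G = \dirlim G_{i}$ as in the definition, and put $N_{ij} = \Ker(G_{i} \to G_{j})$.

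\eqref{pt:count}
The inverse limit topology on $G_{i}(\Fbar)$ is completely metrizable. This space is covered by countably many cosets of the closed subgroups $N_{ij}(\Fbar)$. By Baire's theorem, some $N_{ij}(\Fbar)$ contains $N(\Fbar)$ for an open subgroup $N \subset G_{i}$. The image of $N$ in $G_{j}$ is pro-algebraic and has no non-zero $\Fbar$-point, so it is zero. Thus $G_{i} \to G_{j}$ factors through an algebraic group.

\eqref{pt:finite}
By \eqref{pt:count}, we may take the $G_{i}$ algebraic. For uncountable $\Omega$, the set $G_{i}(\Omega)$ is not a countable union of subvarieties of smaller dimension. Hence some $N_{ij}$ contains $G_{i}^{0}$. So $G$ is \'etale, with finitely many $\Fbar$-points.

\eqref{pt:hom}
First let $H$ be pro-algebraic with $\pi_{0} H$ finite. Let $\xi$ be one of its finitely many generic points, with residue field $L$. By naturality, $\chi(\xi) \in G(\overline{L})$ is fixed by $\Gal(\overline{L} / L)$. Represent it in some $G_{i}(\overline{L})$. The stabilizers of its images in the $G_{j}(\overline{L})$ are closed subgroups that increase to the whole Galois group. By Baire's theorem one of them has finite index, so a later one is the whole group.

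Thus, for large $j$, the points $\chi(\xi)$ define a rational map $f$ from $H$ to $G_{j}$. After enlarging $j$, the identity $f(x + y) = f(x) + f(y)$ holds at the finitely many generic points of $H \times H$. A rational homomorphism of algebraic groups is everywhere defined \cite[Expos\'e XVIII, Proposition 2.3]{SGA3}. Applying this to algebraic quotients, we see that $f$ is a morphism of groups. It induces $\chi$, since every point becomes a difference of two generic points over a larger field. It is unique, since a morphism $H \to G$ that kills the generic points is zero.

An object of $\WF$ is an increasing union of pro-algebraic groups with finite $\pi_{0}$, so the second case follows from the first.

\eqref{pt:filt}
The bottom step of the filtration gives a morphism $H_{1} \to G$ by \eqref{pt:hom}, which is injective by \eqref{pt:finite}. Pass to $G / H_{1}$ and use induction.
\end{proof}

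Call a group $G$ \emph{separated} if every morphism to it from a pro-algebraic group has pro-algebraic kernel. Equivalently, $G$ is a filtered union of pro-algebraic subgroups. For $G = \dirlim G_{i}$ as above, this says that each sequence $(N_{ij})_{j}$ is eventually constant, so it can be tested over $\Fbar$.

The first description shows that subgroups and extensions of separated groups are separated. The second shows the same for quotients by pro-algebraic subgroups. In particular, objects of $\WF$ are separated. Also, if
\begin{equation} \label{eq:sep}
P \to G_{1} \to G_{2} \to G_{3}
\end{equation}
is exact with $P$ pro-algebraic and $G_{1}, G_{3}$ separated, then $G_{2}$ is separated.

\begin{Prop} \label{prop:W} \mbox{}
\begin{enumerate}
\item \label{W:pro}
A sequential pro-algebraic group lies in $\WF$ if and only if all its open subgroups have finite $\pi_{0}$.
\item \label{W:ind}
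A sequential ind-algebraic group lies in $\WF$ if and only if it is separated and has finite $\pi_{0}$.
\item \label{W:quot}
Every separated quotient of an object of $\WF$, and in particular every direct summand, lies in $\WF$.
\item \label{W:ext}
Let $0 \to I \to G \to P \to 0$ be exact with $I \in \WF$ ind-algebraic and $P \in \WF$ pro-algebraic. Then $G \in \WF$.
\end{enumerate}
\end{Prop}

\begin{proof}
\eqref{W:pro}
Both conditions say that there is a basis of connected open subgroups.

\eqref{W:ind}
A separated sequential ind-algebraic group $G$ is an increasing union of algebraic subgroups $G_{i}$, and then $G^{0} = \bigcup G_{i}^{0}$. The converse was noted above.

\eqref{W:quot}
Let $G \to H$ be such a quotient, and let $H'$ be the image of the subgroup $G'$ of Definition \ref{def:W}. Then $H'$ is connected and pro-algebraic, with a countable basis of connected open subgroups. The quotient $H^{0} / H'$ is separated, so the images in it of the algebraic subgroups of $G^{0} / G'$ are algebraic. Finally, $\pi_{0} H$ is a quotient of $\pi_{0} G$.

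\eqref{W:ext}
Since $G$ is separated, some pro-algebraic subgroup $P' \subset G$ maps onto $P$. The kernel $P' \cap I$ is both pro-algebraic and ind-algebraic, hence algebraic. So all small open subgroups of $P'$ map isomorphically onto open subgroups of $P$. Hence $P' \in \WF$ by \eqref{W:pro}. Now apply \eqref{W:quot} to $I \times P' \to G$.
\end{proof}

\section{Reduction to a countable residue field}
\label{sec:reduction}

In this section, we state the results we take from \cite{Suz23, Suz24} and reduce to countable $F$. Let $K$ be the fraction field of $A$. Put $A_{\Omega} = W(\Omega) \mathbin{\hat{\otimes}}_{W(F)} A$. This is a ring of the same kind as $A$, with residue field $\Omega$. Write $U_{\Omega}$ for the inverse image of $U$ in $\Spec A_{\Omega}$.

\begin{Thm}[Suzuki] \label{thm:input} \mbox{}
\begin{enumerate}
\item \label{in:exist}
The groups $\bH^{q}(U, r)$ and $\bH^{q}_{c}(U, r)$ are the cohomology objects of complexes $\RG(U, r)$ and $\RG_{c}(U, r)$ in $\langle \WF \rangle$. Their formation commutes with base change to $\Fbar$. Their functors of points are $H^{q}(U_{\Omega}, \Lambda_{n}(r))$ and $H^{q}_{c}(U_{\Omega}, \Lambda_{n}(r))$.
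\item \label{in:dual}
There is a canonical pairing that identifies each of $\RG(U, r)$ and $\RG_{c}(U, 2 - r)$ with $(\,\cdot\,)^{\vee}[-3]$ of the other.
\item \label{in:finite}
The group $H^{1}(X_{\Omega}, \Lambda)$ is finite.
\end{enumerate}
\end{Thm}

Part \eqref{in:exist} is \cite[Theorem 1.3.1 and Propositions 3.1.4, 3.1.5, 10.1.5]{Suz24}. Part \eqref{in:dual} is \cite[Theorem 1.3.2]{Suz24}. Part \eqref{in:finite} is a case of \cite[Theorem 1.2]{Suz23}.

The complexes in \eqref{in:exist} are obtained by applying a triangulated functor to derived pushforwards from a site that combines the \'etale sites of all the residue field extensions of $U$. So the usual triangles for change of coefficients, for Mayer--Vietoris and for cohomology with supports exist for them. By \cite[Proposition 3.1.4]{Suz24}, these induce the usual exact sequences on $\Omega$-points. All the groups that occur are sequential by Proposition \ref{prop:seq}.

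We also recall from \cite[Section 2.5]{Suz24} the shape of $\Lambda_{n}(r)$ for $r \ge 0$. With $j \colon U \cap V \to U$ the inclusion, it is the fiber of the boundary map
\[
\tau_{\le r} R j_{\ast} \Lambda_{n}(r)
\to
\bigoplus_{x \in U \setminus V} i_{x \ast} W_{n} \Omega^{r - 1}_{x, \log}[-r].
\]
In particular, $\Lambda_{n}(0) = \Lambda_{n}$ and $\Lambda_{n}(1) = \Gm \otimes^{L} \Lambda_{n}[-1]$. This description and Proposition \ref{prop:points} \eqref{pt:finite} give two facts. First, $\bH^{q}(U, r)$ and $\bH^{q}_{c}(U, r)$ are zero for $q < 0$ and finite for $q = 0$. Second, the restriction
\begin{equation} \label{eq:restr}
\bH^{1}(U, r) \to \bH^{1}(U \cap V, r)
\end{equation}
is an isomorphism for $r \ge 2$, and is injective with finite cokernel for $r = 1$.

Choose $t \in \ideal{m}$ such that $p, t$ is a system of parameters, and put $S = W(F)[[t]]$. Since $A$ is Cohen--Macaulay, it is finite free over $S$.

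\begin{Prop} \label{prop:reduce}
It suffices to prove Theorem \ref{thm:structure} for countable $F$.
\end{Prop}

\begin{proof}
Fix a basis of $A$ over $S$. The structure constants of $A$, and the coordinates of generators of the primes in $X \setminus U$, are finitely many elements of $S$. They lie in $S_{1} = W(F_{1})[[t]]$ for some countable perfect subfield $F_{1} \subset F$. Thus $A = S \otimes_{S_{1}} A_{1}$ for a finite free $S_{1}$-algebra $A_{1}$, and $U$ is the inverse image of an open subscheme $U_{1}$ of its punctured spectrum. By faithful flatness, $A_{1}$ is normal and local with residue field $F_{1}$.

For $\Omega$ over $F$, we have $(U_{1})_{\Omega} = U_{\Omega}$. Suppose the theorem holds for $U_{1}$. Then the base changes to $F$ of the groups attached to $U_{1}$ lie in $\WF$, and they have the same functors of points as the groups attached to $U$. The two are isomorphic by Proposition \ref{prop:points} \eqref{pt:filt}.
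\end{proof}

From now on, $F$ is countable.

\section{Countability of cohomology}
\label{sec:count}

In this section, we approximate $A$ by a countable subring and deduce that $\bH^{q}_{c}(U, r)$ is ind-algebraic for $r \le 0$.

\begin{Prop} \label{prop:subring}
Every finite subset of $A$ is contained in a countable noetherian henselian local subring $A_{0}$ such that $A$ is the completion of $A_{0}$ and $A_{0} \to A$ is regular.
\end{Prop}

\begin{proof}
Each $A / \ideal{m}^{i}$ is countable, so $A$ has a countable dense subset. By the L\"owenheim--Skolem theorem, there is a countable elementary subring $A_{0} \subset A$ containing this subset, the given subset and generators of $\ideal{m}$. Here \emph{elementary} means that a first-order statement with parameters in $A_{0}$ holds in $A_{0}$ if and only if it holds in $A$.

It follows that $A_{0}$ is henselian local, and that $I A \cap A_{0} = I$ for every finitely generated ideal $I \subset A_{0}$. Hence $A_{0}$ is noetherian. Its maximal ideal $\ideal{m}_{0}$ generates $\ideal{m}$, and $A_{0} / \ideal{m}_{0}^{i} = A / \ideal{m}^{i}$. So $A$ is the completion of $A_{0}$, and is flat over it.

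It remains to check that the fiber over each prime $\ideal{q} \subset A_{0}$ is geometrically regular. This is trivial for $\ideal{q} = \ideal{m}_{0}$. For $\ideal{q} = 0$, the fiber is a localization of the regular scheme $X$, over a field of characteristic zero. In the other cases, $\ideal{q} A$ is a prime of height one, because primality of a finitely generated ideal is a first-order statement. The fiber is then the field $\kappa(\ideal{q} A)$. In characteristic $p$, linear independence over the subfield of $p$-th powers is also first-order, so it passes from $\kappa(\ideal{q})$ to $\kappa(\ideal{q} A)$. Hence this field extension is separable.
\end{proof}

We use two comparison theorems for such a ring $A_{0}$, with punctured spectrum $X_{0}$.
\begin{itemize}
\item
For a torsion \'etale sheaf $\mathcal{F}$ on $X_{0}$, we have $H^{q}(X_{0}, \mathcal{F}) \cong H^{q}(X, \mathcal{F})$ for all $q$. This is the Fujiwara--Gabber theorem \cite[Corollary 6.6.4]{Fuj95}; see also \cite[Theorem 6.11]{BM21}.
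\item
A finite $A$-module that is locally free on $X$ is the completion of a finite $A_{0}$-module \cite[Th\'eor\`eme 3]{Elk73}.
\end{itemize}

\begin{Prop} \label{prop:countable}
The groups $\Pic(U)$ and $H^{q}_{c}(U, \Lambda_{n}(r))$ for $r \le 0$ are countable.
\end{Prop}

\begin{proof}
Choose $A_{0}$ containing generators of the primes in $X \setminus U$. A line bundle on $U$ extends to a line bundle on $X$, and then to a finite $A$-module. This module comes from a finite $A_{0}$-module, and there are only countably many of those up to isomorphism.

For $r \le 0$, the extension by zero of $\Lambda_{n}(r)$ to $X$ is the pullback of a constructible sheaf $\mathcal{F}$ on $X_{0}$. So we must show that $H^{q}(X_{0}, \mathcal{F})$ is countable. As $X_{0}$ is quasi-affine, this is a \v{C}ech cohomology group \cite[III, Theorem 2.17]{Mil80}. There are only countably many coverings of $X_{0}$ by finitely many affine \'etale schemes, and each of their \v{C}ech complexes consists of finite groups.
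\end{proof}

\begin{Prop} \label{prop:indpro} \mbox{}
\begin{enumerate}
\item
For $r \le 0$, the group $\bH^{q}_{c}(U, r)$ is ind-algebraic for all $q$ and finite for $q = 1$.
\item
If $r \ge 2$ or $U \subset V$, then $\bH^{q}(U, r)$ is pro-algebraic for all $q$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Proposition \ref{prop:countable} for $A_{\Fbar}$ and Proposition \ref{prop:points} \eqref{pt:count} give the first assertion. For the second, it is enough to show that $H^{1}_{c}(U_{\Omega}, \Lambda_{n}(r))$ is finite. By d\'evissage we may take $n = 1$. We may also normalize $A_{\Omega}$ in the extension obtained by adjoining a primitive $p$-th root of unity $\zeta_{p}$, since its degree is prime to $p$. The coefficient sheaf on $X_{\Omega}$ is then the kernel of the map from $\Lambda$ onto its restriction to finitely many closed points. Now apply Theorem \ref{thm:input} \eqref{in:finite}.

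(2) For $r \ge 2$, this follows from (1) and \eqref{eq:dual}. On $V$, the sheaf $\Lambda_{n}(r)$ is periodic in $r$, which gives the other case.
\end{proof}

\section{Component groups of first cohomology}
\label{sec:components}

In this section, we prove that $\bH^{1}(U, r) \in \WF$ for $U \subset V$. We begin with Greenberg transforms of group schemes over $S = W(F)[[t]]$, which need not be smooth or flat.

Assume $F = \Fbar$. For a perfect $F$-algebra $R$, put $S(R) = W(R)[[t]]$. Let $\mathcal{G}$ be a commutative affine group scheme of finite type over $S$. For $m \ge 1$, put
\[
P_{m}(R) = \Ker \bigl( \mathcal{G}(S(R)) \to \mathcal{G}(S(R) / (p^{m}, t^{m})) \bigr).
\]
In Witt coordinates, the kernel of $\mathcal{G}(S(R) / (p^{m}, t^{m})) \to \mathcal{G}(R)$ is represented by the perfection of an affine algebraic group. This group is killed by a power of $p$, so it is unipotent. Passing to the limit, we see that $P_{1}$ is pro-algebraic and that the $P_{m}$ form a basis of its open subgroups.

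\begin{Prop} \label{prop:greenberg}
For each $m$, the subgroup $P_{m}^{0}(F)$ has countable index in $\mathcal{G}(S)$.
\end{Prop}

\begin{proof}
Proposition \ref{prop:subring}, applied to $S$, gives a countable subring $S_{0}$ with $\Order(\mathcal{G}) = S \otimes_{S_{0}} B$ for a finitely generated $S_{0}$-algebra $B$. Consider the triples consisting of a smooth $S_{0}$-algebra $B'$, an $S_{0}$-homomorphism $B \to B'$ and an $S_{0}$-homomorphism $B' \to F$. There are countably many of them up to isomorphism. For each triple, identify the completion of $B'$ at $\Ker(B' \to F)$ with a power series ring $S[[x_{1}, \dots, x_{d}]]$. This gives countably many points
\[
f \in \mathcal{G}(S[[x_{1}, \dots, x_{d}]]).
\]

Popescu's theorem says that a regular homomorphism of noetherian rings is a filtered direct limit of smooth ones (\cite{Pop86}, \cite[Tag 07GC]{Sta}). So every $S_{0}$-homomorphism $B \to S$ factors through some smooth $B'$, and then through its completion. In other words, every element of $\mathcal{G}(S)$ has the form $f(a)$, for one of our points $f$ and a tuple $a$ in the ideal $(p, t) \subset S$.

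Let $a$ and $b$ be two such tuples, congruent modulo $(p^{m}, t^{m})$. Let $R$ be the perfection of $F[\lambda]$, and let $[\lambda] \in W(R)$ be the Teichm\"uller lift. Then
\[
f \bigl( a + [\lambda](b - a) \bigr) - f(a) \in P_{m}(R).
\]
This is a morphism from the connected scheme $\Spec R$ to $P_{m}$. Its values at $\lambda = 0$ and $\lambda = 1$ are $0$ and $f(b) - f(a)$. Hence $f(b) - f(a) \in P_{m}^{0}(F)$. The class of $f(a)$ modulo $P_{m}^{0}(F)$ thus depends only on $f$ and on the image of $a$ in the countable set $(S / (p^{m}, t^{m}))^{d}$.
\end{proof}

\begin{Prop} \label{prop:H1}
For $U \subset V$ and all $n$ and $r$, we have $\bH^{1}(U, r) \in \WF$.
\end{Prop}

\begin{proof}
The group $H = \bH^{1}(U, r)$ is pro-algebraic by Proposition \ref{prop:indpro}. By Proposition \ref{prop:W} \eqref{W:pro}, we must show that every open subgroup $N \subset H$ has finite $\pi_{0}$. For this we may assume $F = \Fbar$.

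Let $A'$ be the normalization of $A$ in $K(\mu_{p^{n}})$. It is a ring of the same kind as $A$, so it is finite free over $S$. Let $\Delta$ be the Galois group of $K(\mu_{p^{n}}) / K$. The inverse image $U' \subset \Spec A'$ of $U$ is an \'etale $\Delta$-covering of $U$. Present the Cartier dual of $\Lambda_{n}(r)$ as $\Z[\Delta] / Y$ for a submodule $Y$. Dualizing gives an exact sequence
\[
0 \to \Lambda_{n}(r) \to \Res_{U' / U} \Gm \to T \to 0
\]
on $U$, where $T$ is the torus with character module $Y$. Hence we have an exact sequence, natural in $\Omega$,
\[
\Hom_{\Delta} \bigl( Y, \Order(U'_{\Omega})^{\times} \bigr) \to H(\Omega) \to \Pic(U'_{\Omega}).
\]

Define a group scheme $\mathcal{G}$ on $S$-algebras $B$ by
\[
\mathcal{G}(B) = \Hom_{\Delta} \bigl( Y, (A' \otimes_{S} B)^{\times} \bigr).
\]
It is a closed subgroup of a power of $\Res_{A' / S} \Gm$, so it is affine of finite type. We obtain natural homomorphisms $\mathcal{G}(S(\Omega)) \to H(\Omega)$. For $\Omega = F$ the cokernel is countable, because $\Order(U')^{\times} / A'^{\times}$ is finitely generated and $\Pic(U')$ is countable by Proposition \ref{prop:countable}.

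By Proposition \ref{prop:points} \eqref{pt:hom}, these homomorphisms restrict to a morphism $P_{1}^{0} \to H$. For large $m$, it sends $P_{m}^{0}$ into $N$, and hence into $N^{0}$. By Proposition \ref{prop:greenberg}, the subgroup $N^{0}(F)$ then has countable index in $H(F)$. So $\pi_{0} N$ is a countable profinite group, and is therefore finite.
\end{proof}

\section{Separatedness of second cohomology}
\label{sec:separated}

In this section, we make the only local calculation that we need. Let $L$ be a henselian discrete valuation field of characteristic zero containing $\zeta_{p}$, with residue field $k$ of characteristic $p$. Put $e' = p v_{L}(p) / (p - 1)$. Let $\mathrm{U}^{m} \subset L^{\times} / L^{\times p}$ be the image of the $m$-th unit group. The following is classical \cite[Chapter I, Section 5]{FV02}. After choosing a prime element, we have
\begin{equation} \label{eq:units}
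\begin{gathered}
(L^{\times} / L^{\times p}) / \mathrm{U}^{1} \cong \Lambda \oplus k^{\times} / k^{\times p},
\qquad
\mathrm{U}^{e'} \cong k / \wp(k),
\\
\mathrm{U}^{m} / \mathrm{U}^{m + 1} \cong
\begin{cases}
k & \text{if } 0 < m < e', \ p \nmid m, \\
k / k^{p} & \text{if } 0 < m < e', \ p \mid m,
\end{cases}
\end{gathered}
\end{equation}
where $\wp(x) = x^{p} - x$. Under Kummer theory, $\mathrm{U}^{e'}$ is the subgroup $H^{1}(k, \Lambda)$ of $H^{1}(L, \Lambda)$.

\begin{Prop} \label{prop:H2}
For $r \le 0$, the group $\bH^{2}_{c}(U, \Lambda_{n}(r))$ is separated.
\end{Prop}

\begin{proof}
We may assume $F = \Fbar$. In the exact sequence
\[
\bH^{1}_{c}(U, \Lambda_{n - 1}(r)) \to \bH^{2}_{c}(U, \Lambda(r)) \to \bH^{2}_{c}(U, \Lambda_{n}(r)) \to \bH^{2}_{c}(U, \Lambda_{n - 1}(r)),
\]
the first term is finite by Proposition \ref{prop:indpro}. By \eqref{eq:sep} and induction, we may assume $n = 1$.

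Let $\mathcal{F}$ be the extension by zero of $\Lambda(r)$ from $U$ to $X$, and put $Z = X \setminus (U \cap V)$. Cohomology of $\mathcal{F}$ with supports in $Z$ gives an exact sequence of sequential groups
\[
\bH^{1}(U \cap V, r) \to G \to \bH^{2}_{c}(U, r) \to \bH^{2}(U \cap V, r),
\]
where $G(\Omega) = H^{2}_{Z_{\Omega}}(X_{\Omega}, \mathcal{F})$. The outer terms are pro-algebraic by Proposition \ref{prop:indpro}. By \eqref{eq:sep}, it suffices to show that $G$ is separated. By Proposition \ref{prop:points} \eqref{pt:filt}, it is enough to give $G(\Omega)$ a natural finite filtration with graded pieces represented in $\WF$.

Let $\ideal{p} \in Z$. Its residue field is a complete discrete valuation field with residue field $F = \Fbar$. Hence $\ideal{p} A_{\Omega}$ is prime, and a prime element at $\ideal{p}$ remains one at $\ideal{p} A_{\Omega}$. Let $L$ be the fraction field of the henselian local ring of $A_{\Omega}$ at this prime. Its residue field $k$ is $\Omega((u))$ if $p \in \ideal{p}$. Otherwise $k$ is the fraction field of the base change to $W(\Omega)$ of a fixed totally ramified extension of $W(F)$.

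In both cases $k$ has cohomological dimension at most one. So $G(\Omega)$ is the direct sum over $\ideal{p} \in Z$ of the groups
\[
\begin{cases}
H^{1}(L, \Lambda) / H^{1}(k, \Lambda) & \text{if } r = 0 \text{ and } \ideal{p} \in U \text{ (so that } p \in \ideal{p}), \\
H^{1}(L, \Lambda(r)) & \text{otherwise.}
\end{cases}
\]

First suppose $\zeta_{p} \in A$, so that $H^{1}(L, \Lambda(r)) \cong L^{\times} / L^{\times p}$. If $p \in \ideal{p}$, then \eqref{eq:units} gives the filtration. Indeed, naturally in $\Omega$, we have
\[
k \cong k / k^{p} \cong \prod_{\N} \Omega \times \bigoplus_{\N} \Omega,
\qquad
k / \wp(k) \cong \bigoplus_{\N} \Omega,
\qquad
k^{\times} / k^{\times p} \cong \Lambda \times \prod_{\N} \Omega.
\]
The first two come from Laurent expansions and the last from the Artin--Hasse exponential. If $p \notin \ideal{p}$, then $L^{\times} / L^{\times p}$ is an extension of $\Lambda$ by $k^{\times} / k^{\times p}$. Applying \eqref{eq:units} to $k$ gives a filtration whose non-zero pieces are $\Lambda$ and $\Omega$.

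In general, $L(\zeta_{p})$ is the field attached in the same way to a prime of the normalization of $A$ in $K(\zeta_{p})$. Its Galois group over $L$ is the decomposition group of that prime, which is independent of $\Omega$ and of order prime to $p$. The group attached to $L$ is therefore an eigenspace of the one attached to $L(\zeta_{p})$. The filtration above is Galois stable. The eigenspaces of its graded pieces are represented in $\WF$ by Proposition \ref{prop:points} \eqref{pt:hom} and Proposition \ref{prop:W} \eqref{W:quot}.
\end{proof}

\section{Finiteness and duality}
\label{sec:proof}

In this section, we prove the two theorems. Recall that all our groups are zero in negative degrees and finite in degree zero.

\begin{Prop} \label{prop:step1}
Theorem \ref{thm:structure} holds for $\bH^{q}_{c}(U, r)$ and $\bH^{q}(U, 2 - r)$ when $r \le 0$. It holds for both $\bH^{q}_{c}(U, r)$ and $\bH^{q}(U, r)$, with $r$ arbitrary, when $U \subset V$.
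\end{Prop}

\begin{proof}
Let $r \le 0$, and put $C = \RG_{c}(U, r)$ and $D = \RG(U, 2 - r)$. By Proposition \ref{prop:indpro}, the $H^{q} C$ are ind-algebraic, $H^{1} C$ is finite and the $H^{q} D$ are pro-algebraic. So \eqref{eq:dual} holds both as written and with $C$ and $D$ exchanged. It shows that $H^{q} C$ and $H^{q} D$ vanish for $q \ge 4$.

We have $H^{1} D \in \WF$ by \eqref{eq:restr} and Proposition \ref{prop:H1}. The group $H^{3} C$ has identity component $(H^{1} D)^{\ast}$ and component group $(H^{0} D)^{\PD}$, so it lies in $\WF$. The group $H^{2} C$ has finite component group $(\pi_{0} H^{1} D)^{\PD}$ and is separated by Proposition \ref{prop:H2}. So it lies in $\WF$ by Proposition \ref{prop:W} \eqref{W:ind}.

Thus all the $H^{q} C$ lie in $\WF$, and by \eqref{eq:dual} so do all the $H^{q} D$. Since $H^{1} C$ is finite, we also get $H^{3} D \cong (H^{0} C)^{\PD}$. Finally, $H^{0} C$ is $\Lambda_{n}$ if $U = X$ and $r = 0$, and it is zero if $U \subset V$. The second assertion follows from the first by periodicity in $r$.
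\end{proof}

\begin{Prop} \label{prop:step2}
The group $\bH^{1}(U, 1)$ is pro-algebraic and lies in $\WF$. Theorem \ref{thm:structure} holds for $U = X$ and $r = 1$.
\end{Prop}

\begin{proof}
By \eqref{eq:restr}, the group $\bH^{1}(U, 1)$ is an open subgroup of $\bH^{1}(U \cap V, 1)$. The first assertion follows from Proposition \ref{prop:H1} and Proposition \ref{prop:W} \eqref{W:pro}.

The residue field of a closed point of $X_{\Omega}$ is a $C_{1}$ field by Lang's theorem. Hence the henselian local ring at that point has no higher cohomology with coefficients in $\Gm$, and no cohomology in degrees $\ge 2$ with coefficients in $\Lambda_{n}(1)$. So $\bH^{q}_{c}(V, 1) \to \bH^{q}(X, 1)$ is surjective for $q = 2$ and an isomorphism for $q \ge 3$. With Proposition \ref{prop:step1}, this settles $q \ge 3$ and shows that $\bH^{2}(X, 1)$ is ind-algebraic.

We can now apply \eqref{eq:dual} to the self-dual complex $\RG(X, 1)$. It gives an exact sequence
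\[
0 \to \bH^{2}(X, 1)^{\ast} \to \bH^{2}(X, 1) \to \bigl( \pi_{0} \bH^{1}(X, 1) \bigr)^{\PD} \to 0.
\]
Thus $\bH^{2}(X, 1)$ is also pro-algebraic, and hence algebraic.
\end{proof}

\begin{Prop} \label{prop:step3}
Theorem \ref{thm:structure} holds for $\bH^{q}(U, r)$ and $\bH^{q}_{c}(U, 2 - r)$ when $r \le 1$.
\end{Prop}

\begin{proof}
We first treat $\bH^{q}(U, r)$. We may assume $q \ge 1$ and $(q, r) \ne (1, 1)$. Let $U' = X \setminus (U \setminus V)$. Then $U \cup U' = X$ and $U \cap U' = U \cap V$. Write
\[
\partial^{q} \colon \bH^{q}(U \cap V, r) \to \bH^{q + 1}(X, r)
\]
for the Mayer--Vietoris boundary maps. We have an exact sequence
\[
0 \to \Coker \partial^{q - 1} \to \bH^{q}(U, r) \oplus \bH^{q}(U', r) \to \Ker \partial^{q} \to 0.
\]

By Propositions \ref{prop:step1} and \ref{prop:step2}, both $\partial^{q - 1}$ and $\partial^{q}$ go from a pro-algebraic group in $\WF$ to an ind-algebraic group in $\WF$. Their images are therefore algebraic. So $\Ker \partial^{q}$ is an open subgroup of $\bH^{q}(U \cap V, r)$, and $\Coker \partial^{q - 1}$ is a separated quotient of $\bH^{q}(X, r)$. Both lie in $\WF$ by Proposition \ref{prop:W} \eqref{W:pro} and \eqref{W:quot}. By \eqref{W:ext} and \eqref{W:quot} of the same proposition, the middle term and its summand $\bH^{q}(U, r)$ lie in $\WF$.

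The types can be read off from the same sequence. If $q = 1$ and $r \le 0$, or if $q = 2$ and $r = 1$, then $\bH^{q}(X, r)$ is algebraic, so $\bH^{q}(U, r)$ is pro-algebraic. If $q \ge 3$, then $\Ker \partial^{q} = 0$, so $\bH^{q}(U, r)$ is a quotient of $\bH^{q}(X, r)$. It is thus ind-algebraic for $q = 3$ and zero for $q \ge 4$.

By \eqref{eq:dual}, the group $\bH^{q}_{c}(U, 2 - r)$ now has finite component group and identity component $\bH^{4 - q}(U, r)^{\ast}$. So it lies in $\WF$ and vanishes for $q \ge 4$. It is pro-algebraic for $q = 1$. It is ind-algebraic for $q = 3$, and also for $q = 2$ when $r = 1$.
\end{proof}

Propositions \ref{prop:step1}, \ref{prop:step2} and \ref{prop:step3} cover every entry of the table. By Proposition \ref{prop:reduce}, this proves Theorem \ref{thm:structure} for every perfect $F$. Theorem \ref{thm:duality} is then the sequence \eqref{eq:dual} for $C = \RG_{c}(U, 2 - r)$ and $D = \RG(U, r)$.

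\begin{thebibliography}{BDLD79}

\bibitem[BDLD79]{BDLD79}
J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries,
\emph{Ultraproducts and approximation in local rings I},
Invent. Math. \textbf{51} (1979), 189--203.

\bibitem[BM21]{BM21}
B.~Bhatt and A.~Mathew,
\emph{The arc-topology},
Duke Math. J. \textbf{170} (2021); arXiv:1807.04725.

\bibitem[BS20]{BS20}
A.~Bertapelle and T.~Suzuki,
\emph{The relatively perfect Greenberg transform and cycle class maps},
arXiv:2009.05084.

\bibitem[Elk73]{Elk73}
R.~Elkik,
\emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[Fuj95]{Fuj95}
K.~Fujiwara,
\emph{Theory of tubular neighborhood in \'etale topology},
Duke Math. J. \textbf{80} (1995), 15--57.

\bibitem[FV02]{FV02}
I.~B.~Fesenko and S.~V.~Vostokov,
\emph{Local fields and their extensions},
2nd ed., Amer. Math. Soc., 2002.

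\bibitem[Gal25]{Gal25}
A.~Galet,
\emph{Arithmetic duality for finite Galois modules over two-dimensional local fields of mixed characteristic},
arXiv:2512.00886.

\bibitem[Mil80]{Mil80}
J.~S.~Milne,
\emph{\'Etale cohomology},
Princeton Univ. Press, 1980.

\bibitem[Pop86]{Pop86}
D.~Popescu,
\emph{General N\'eron desingularization and approximation},
Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[Sai86]{Sai86}
S.~Saito,
\emph{Arithmetic on two dimensional local rings},
Invent. Math. \textbf{85} (1986), 379--414.

\bibitem[Sai87]{Sai87}
S.~Saito,
\emph{Class field theory for two-dimensional local rings},
Galois representations and arithmetic algebraic geometry, Adv. Stud. Pure Math. \textbf{12}, 1987.

\bibitem[Ser60]{Ser60}
J.-P.~Serre,
\emph{Groupes proalg\'ebriques},
Publ. Math. IH\'ES \textbf{7} (1960).

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck (eds.),
\emph{Sch\'emas en groupes II},
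Lecture Notes in Math. \textbf{152}, Springer, 1970.

\bibitem[Sta]{Sta}
The Stacks Project Authors,
\emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Suz20]{Suz20}
T.~Suzuki,
\emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case},
Kyoto J. Math. \textbf{60} (2020); arXiv:1410.3046.

\bibitem[Suz21]{Suz21}
T.~Suzuki,
\emph{An improvement of the duality formalism of the rational \'etale site},
RIMS K\^oky\^uroku Bessatsu \textbf{B86} (2021), 287--330.

\bibitem[Suz23]{Suz23}
T.~Suzuki,
\emph{Finite generation of nilpotent quotients of fundamental groups of punctured spectra},
arXiv:2207.01563.

\bibitem[Suz24]{Suz24}
T.~Suzuki,
\emph{Arithmetic duality for two-dimensional local rings with perfect residue field},
arXiv:2112.06491.

\bibitem[SuzCFT]{SuzCFT}
T.~Suzuki,
\emph{Class field theory, Hasse principles and Picard-Brauer duality for two-dimensional local rings},
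arXiv:2210.01396.

\end{thebibliography}

\end{document}
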